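\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\size}{\mathsf{size}}
\newcommand{\lab}{\mathsf{label}}
\newcommand{\Few}{\mathsf{few}}
\newcommand{\Many}{\mathsf{many}}
\newcommand{\Trim}{\mathsf{Trim}}
\newcommand{\Pad}{\mathsf{Pad}}
\newcommand{\anc}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sparse Automata for Regular Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regular expression matching is usually solved by converting the expression into a nondeterministic finite automaton and simulating it. For an expression with $m$ positions, $O(m)$ transitions suffice if $\epsilon$-transitions are allowed, whereas the classic $\epsilon$-free construction, the position automaton, may have $\Theta(m^2)$. Hromkovi\v{c}, Seibert, and Wilke [STACS 1997] reduced this to $O(m\log^2 m)$, and Schnitger [STACS 2006] proved their bound optimal for alphabets of polynomial size. For the binary alphabet he obtained $m2^{O(\log^* m)}$ transitions, which left open whether linear size is possible.

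We show that it is. More generally, every regular expression over $\sigma$ characters has an equivalent $\epsilon$-free automaton with
$$O(m\sqrt{\sigma})$$
transitions. The square root is necessary: we prove a lower bound of $\Omega(m\sqrt\sigma/\log\sigma)$ for $\sigma\le\log^2 m$. For $\log^3 m\le\sigma\le 2^{\log^{1-\delta}m}$ and any constant $\delta>0$, we prove the tight bound $\Theta(m\log m\log\sigma/\log\log m)$. Together with earlier work, this determines the cost of the conversion within a factor $O(\log\log m)$ for every alphabet size. All lower bounds are unconditional.

The main new idea is to let all small pieces of the expression with the same shape share one subautomaton, and to decide which piece was used only when leaving it.
\end{abstract}

\section{Introduction}
Regular expressions describe sets of strings using characters from an alphabet $\Sigma$ and the operations of concatenation, union, and Kleene star. The standard way to test a string of length $n$ against an expression $R$ with $m$ positions (occurrences of characters) is to build a nondeterministic finite automaton (NFA) for $R$ and maintain its set of active states while reading the string. Thompson~\cite{Thompson} obtained $O(nm)$ time in this way. The best known worst-case bound is $O(nm\log\log n/\log^2n+n)$ for $m\le n^{1-\Omega(1)}$~\cite{BG26}.

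Two conversions from the 1960s underlie most of this work. Thompson's automaton has $O(m)$ transitions, but processing one character may require following long paths of $\epsilon$-transitions. The position automaton~\cite{Glushkov,MY} has no $\epsilon$-transitions, but it may have $\Theta(m^2)$ transitions. Bille and G{\o}rtz~\cite{BG} faced exactly this trade-off in their algorithm for sparse regular expression matching. They resolved it with a linear-space data structure that represents the position automaton implicitly.

In this paper, we ask whether the trade-off is real, that is, whether an explicit automaton can be both $\epsilon$-free and of linear size. We show that it can for every fixed alphabet, and we determine almost exactly how the answer changes as the alphabet grows.

\subsection{Sparse Automata}
Let $\size(m,\sigma)$ be the smallest number such that every regular expression with at most $m$ positions over $\sigma$ characters has an equivalent $\epsilon$-free NFA with at most $\size(m,\sigma)$ transitions. We assume $2\le\sigma\le m$, and logarithms are binary.

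The quadratic bound stood until Hromkovi\v{c}, Seibert, and Wilke~\cite{HSW} proved $\size(m,\sigma)=O(m\log^2m)$, along with a lower bound of $\Omega(m\log m)$ for $\sigma=m$. Lifshits~\cite{Lifshits} raised the lower bound to $\Omega(m\log^2m/\log\log m)$, and Geffert~\cite{Geffert} gave an upper bound of $O(m\sigma\log m)$. The best bounds we know of are due to Schnitger~\cite{Schnitger}, who proved
\begin{equation}\label{eq:old}
\size(m,\sigma)=\Omega(m\log^2\sigma)
\quad\text{and}\quad
\size(m,\sigma)=O\bigl(m\cdot\min\{\log m\log\sigma,\ \sigma^{1+\log^*m}\}\bigr).
\end{equation}
These bounds match when $\sigma=m^{\Omega(1)}$. For a fixed alphabet, they leave open whether linear size is possible. For $\sigma=\log^3m$, they differ by almost a factor $\log m$. See Gruber and Holzer~\cite{GH} for a survey.

\subsection{Results}
Our main result is a conversion whose overhead depends only on the alphabet.

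\begin{theorem}\label{thm:main}
Every regular expression with $m$ positions over $\sigma$ characters has an equivalent $\epsilon$-free NFA with $O(m\sqrt\sigma)$ transitions. In particular, $O(m)$ transitions suffice for every fixed alphabet.
\end{theorem}

With other parameters, the same construction improves \eqref{eq:old} for larger alphabets.

\begin{theorem}\label{thm:upperlarge}
For every constant $0<\delta<1$ and $\sigma\le2^{\log^{1-\delta}m}$,
$$\size(m,\sigma)=O\left(m\log m\left(1+\frac{\log\sigma}{\log\log m}\right)\right).$$
\end{theorem}

Both automata can be built in polynomial time. We also prove two lower bounds.

\begin{theorem}\label{thm:lower}
For all $\sigma$, we have $\size(m,\sigma)=\Omega(m\cdot\min\{\sqrt\sigma,\log m\}/\log\sigma)$. For $\sigma\ge\log^3m$, we have
$$\size(m,\sigma)=\Omega\left(\frac{m\log m\log\sigma}{\log\log m}\right).$$
\end{theorem}

Thus, the overhead is $\sigma^{1/2-o(1)}$ until $\sigma$ reaches about $\log^2m$, and for larger alphabets it grows only logarithmically in $\sigma$. The bounds are tight for constant $\sigma$ and for $\log^3m\le\sigma\le2^{\log^{1-\delta}m}$. In the remaining ranges, our results and \eqref{eq:old} leave a gap of $O(\min\{\log\sigma,\log\log m\})$, which we have not closed.

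For a fixed alphabet, Theorem~\ref{thm:main} gives a matcher that processes each character with a depth-two circuit of $O(m)$ wires. Our results concern the size of the automaton. They do not improve the sequential running times of~\cite{BG,BG26}, and the hidden constants are large.

\subsection{Techniques}
We decompose Thompson's automaton into a hierarchy of blocks, each with $O(1)$ boundary states, where the block size grows exponentially from one level to the next. An $\epsilon$-path between two characters may climb many levels and descend again. Giving every position a shortcut to every level takes superlinear space. Descending one level per character makes the automaton fall behind the input, and remembering the unprocessed characters multiplies its size by $\sigma$ per level.

We avoid both costs by sharing. A large block contains far more small blocks than there are shapes of small blocks. When a path enters a large block, we therefore simulate its first steps in a single copy of the relevant shape, without recording which small block it is in. We choose the small block when the path leaves the copy. Since the copies are few, they can afford to run ahead of the input, and this regains at each level the delay that the level causes. The delay stays below an absolute constant, and the costs of the levels form a convergent series.

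The alphabet only matters at the bottom level. There, we connect each position directly to $O(t)$ states, which handles all $\epsilon$-paths within a block of size about $2^t$. For longer $\epsilon$-paths, we delay one character and remember a set that contains it. A Four Russians grouping of these sets costs $O(\sigma/t)$ transitions per position, and $t=\sqrt\sigma$ balances the two terms. The first lower bound shows that every automaton faces essentially the same choice.

\subsection{Related Work}
Routing $\epsilon$-paths through separators of the parse tree goes back to Hromkovi\v{c}, Seibert, and Wilke~\cite{HSW}. Exploiting a small alphabet by storing characters in the states is due to Geffert~\cite{Geffert} and Schnitger~\cite{Schnitger}, and Schnitger's construction with $\log^*m$ levels is the closest to ours. Our shortcuts are in the style of Alon and Schieber~\cite{AS}, and our tree decomposition is a variant of standard clusterings such as Frederickson's~\cite{Frederickson}. The grouping of characters is the technique of Lupanov~\cite{Lupanov} and Arlazarov et al.~\cite{ADKF}. Tabulating small pieces of Thompson's automaton is familiar from matching algorithms~\cite{Myers,BFC}, where pieces with the same shape can share a lookup table. In our construction, they share the states themselves.

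Our lower bounds use concatenations of optional subexpressions, as do those in~\cite{HSW,Lifshits,Schnitger}, together with a counting argument of Hansel~\cite{Hansel}. Chang and Paige~\cite{CP} gave an earlier implicit linear-space representation of the position automaton. Finally, Theorem~\ref{thm:main} relies on the structure of regular expressions. Hromkovi\v{c} and Schnitger~\cite{HS} showed that removing $\epsilon$-transitions from a general NFA can require superlinear size even over the binary alphabet.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:clusters} describes the decomposition. Section~\ref{sec:lags} introduces simulations that run behind or ahead of the input. Section~\ref{sec:sharing} shows how to pass from one level to the next. Section~\ref{sec:bottom} handles the bottom level and proves Theorems~\ref{thm:main} and~\ref{thm:upperlarge}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

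\section{Regular Expressions and Automata}\label{sec:prelim}

\paragraph{Regular Expressions}
We view a regular expression $R$ as its parse tree. The leaves are labeled from $\Sigma\cup\{\epsilon\}$, and the internal nodes are concatenations, unions, and stars. A \emph{position} is a leaf $p$ with $\lab(p)\in\Sigma$. We write $L(R)$ for the language of $R$ and $M$ for its number of nodes.

We may assume $M=O(m)$. To achieve this, replace each maximal subexpression without positions by $\epsilon$, and remove $\epsilon$ from concatenations. Then, replace each maximal chain of stars and unions with $\epsilon$ by a single such operation.

\paragraph{Finite Automata}
An NFA is a directed graph of \emph{states} and \emph{transitions} labeled from $\Sigma\cup\{\epsilon\}$, with a set of start states and a set of accepting states. It is \emph{$\epsilon$-free} if no label is $\epsilon$. Paths may repeat states and may be empty. The label of a path is the concatenation of the labels on it. The NFA accepts the labels of the paths from start states to accepting states. Our upper bounds hold with one start state, and our lower bounds allow many.

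We use one earlier result in the proofs: an expression with $M$ nodes has an equivalent $\epsilon$-free NFA with $O(M\log^2M)$ transitions, computable in polynomial time~\cite{HSW}.

\paragraph{Thompson's Automaton}
The automaton $A$ has two states $\theta_v$ and $\phi_v$ for each node $v$ of $R$. Each node \emph{owns} at most four transitions. A leaf $v$ owns $\theta_v\to\phi_v$, which carries the label of $v$. An internal node $v$ with children $l$ and $r$, or with a single child $l$, owns the following $\epsilon$-transitions.
\begin{itemize}
\item Concatenation: $\theta_v\to\theta_l$, $\phi_l\to\theta_r$, and $\phi_r\to\phi_v$.
\item Union: $\theta_v\to\theta_l$, $\theta_v\to\theta_r$, $\phi_l\to\phi_v$, and $\phi_r\to\phi_v$.
\item Star: $\theta_v\to\theta_l$, $\phi_l\to\phi_v$, $\theta_v\to\phi_v$, and $\phi_l\to\theta_l$.
\end{itemize}
Let $L(q,q')$ be the set of labels of paths from $q$ to $q'$ in $A$. For the states $\theta$ and $\phi$ of the root, $L(\theta,\phi)=L(R)$. Note that a transition incident to $\theta_v$ or $\phi_v$ is owned by $v$ or by its parent.

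\section{Clusters, Hubs, and Segments}\label{sec:clusters}
A \emph{cluster} is a connected set of nodes of $R$ with at most three tree edges leaving it.

\begin{lemma}\label{lem:split}
A cluster $X$ with $|X|\ge2$ can be partitioned into at most five clusters, each of size at most $|X|/2$.
\end{lemma}
\begin{proof}
Let $c$ be a centroid of $X$. The tree has maximum degree three, so $\{c\}$ is a cluster, and $X\setminus\{c\}$ has at most three components, each of size at most $|X|/2$. A component $Y$ fails to be a cluster only if it inherits three leaving edges from $X$, in addition to its edge to $c$. This happens for at most one component. In that case, the minimal subtree connecting the outer endpoints of the four leaving edges has two nodes of degree three, both in $Y$. Cutting an edge on the path between them splits $Y$ into two clusters.
\end{proof}

We apply Lemma~\ref{lem:split} recursively, starting with the whole tree. From now on, the word cluster refers only to the sets obtained in this way. Two clusters are disjoint or nested, and a proper subcluster of $X$ has size at most $|X|/2$.

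The \emph{home} of $\theta_v$ and $\phi_v$ is the smallest cluster containing both $v$ and its parent. If $v$ is the root, the home is the whole tree. Thus, the home of a state contains the owners of all its incident transitions. The \emph{rank} of a state is the size of its home. A state \emph{dominates} another state if its home contains the home of the other. A cluster is the home of at most ten states, since at most four tree edges join its parts.

Let $s\ge1$ be a real number. The \emph{$s$-blocks} are the maximal clusters of size at most $s$. They partition the nodes, and hence also the transitions of $A$. A state is \emph{incident} to a block if it is incident to one of the block's transitions. An \emph{$s$-hub} is a state of rank greater than $s$. An \emph{$s$-segment} is a nonempty path between $s$-hubs with no $s$-hub as an inner state. Every path between $s$-hubs is a concatenation of $s$-segments.

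\begin{lemma}\label{lem:hubs}
Let $1\le s\le S$.
\begin{enumerate}[(i)]
\item\label{h:count} There are $O(M/s)$ $s$-hubs. If $s<M$, there are $O(M/s)$ $s$-blocks.
\item\label{h:incident} An $S$-block is incident to at most eight $S$-hubs and to $O(S/s)$ $s$-hubs.
\item\label{h:log} A node lies in the homes of $O(1+\log s)$ states of rank at most $s$. In particular, a state is dominated by $O(1+\log s)$ such states.
\item\label{h:block} If no inner state of a path is an $s$-hub, then its transitions lie in one $s$-block.
\item\label{h:top} A state of maximum rank on a path dominates all states on the path.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $i\ge0$, the clusters with size in $(2^is,2^{i+1}s]$ are disjoint. Hence, a cluster $X$ contains at most $2|X|/s$ clusters of size greater than $s$. Each of them has at most five parts and is the home of at most ten states. This gives (\ref{h:count}).

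An $S$-hub incident to an $S$-block $Y$ belongs to the root or to a tree edge leaving $Y$, so there are at most eight. Every other state incident to $Y$ has its home inside $Y$, and the count above gives (\ref{h:incident}). The clusters containing a node at least double in size at each step, which gives (\ref{h:log}). For (\ref{h:block}), two consecutive transitions share a state whose home has size at most $s$ and contains both owners.

For (\ref{h:top}), let $X$ be the home of a state of maximum rank, and walk along the path from that state in either direction. Consecutive states have intersecting homes. So if one home is contained in $X$, the next intersects $X$. It is no larger than $X$ and is therefore also contained in $X$.
\end{proof}

\section{Simulating with Lags}\label{sec:lags}
We build an $\epsilon$-free automaton $B$ by adding transitions in stages. Its start and accepting states are chosen at the end.

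\subsection{Anchors}
Some states of $B$ are \emph{anchors} $\anc qg$, where $q$ is a state of $A$ and the \emph{lag} $g$ is $x$ or $x^{-1}$ for a string $x$. The length of the lag is $|x|$. Intuitively, $\anc qx$ means that $B$ has read $x$ but the simulated path in $A$ has yet to read it. Conversely, $\anc q{x^{-1}}$ means that the simulated path has read $x$ but $B$ has yet to read it. All stages share the same anchors, while their other states are private.

We calculate with strings and lags in the free group over $\Sigma$. A path in $B$ from $\anc qg$ to $\anc{q'}{g'}$ with label $w$ is \emph{sound} if
$$gw=zg'\qquad\text{for some }z\in L(q,q').$$
We maintain that all paths between anchors are sound. If $gw=zg'$ and $g'w'=z'g''$, then $gww'=zz'g''$. It is therefore enough to check paths with no inner anchor, and each stage can be checked on its own.

Let $\pi$ be a path in $A$ from $q$ to $q'$ with label $z$. We say that $B$ \emph{covers $\pi$ with lags $(g,g')$} if it has a path from $\anc qg$ to $\anc{q'}{g'}$ with label $g^{-1}zg'$. If consecutive paths $\pi$ and $\pi'$ are covered with lags $(g,g')$ and $(g',g'')$, then $\pi\pi'$ is covered with lags $(g,g'')$.

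Call a segment \emph{long} if its label has at least ten characters, and define
$$s^+=2^{s^{5/4}}.$$
The construction alternates between the following two properties of $B$.
\begin{description}
\item[$\Trim(s)$:] Every long $s$-segment is covered with lags $(x,y^{-1})$, where $x$ and $y$ are the first and last four characters of its label.
\item[$\Pad(s)$:] Every path between $s$-hubs whose states all have rank at most $s^+$ is covered with lags $(y^{-1},x)$, for all $x,y\in\Sigma^4$.
\end{description}
In other words, $\Trim(s)$ saves four characters at each end of a segment, while $\Pad(s)$ spends four extra characters at each end of a path.

\subsection{Light Paths}
A path between $s$-hubs is \emph{$s$-light} if it contains no long $s$-segment and all its states have rank at most $s^+$. Such a path visits hubs often, so we can cover it using anchors at hubs only.

\begin{lemma}\label{lem:light}
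By adding $O(\sigma^{33}M/s^{1/4})$ sound transitions, we can cover every $s$-light path with lags $(y^{-1},x)$, for all strings $x$ and $y$ with $|x|,|y|\le4$ and $|x|+|y|\ge4$.
\end{lemma}
\begin{proof}
Let $S=s^{3/2}$. Call an ordered pair of $s$-hubs, possibly equal, a \emph{link} if they are incident to a common $S$-block, or if they are $S$-hubs of rank at most $s^+$ and one dominates the other. By Lemma~\ref{lem:hubs}, the number of links is
$$O\left(\frac Ms\cdot\frac Ss+\frac MS\cdot s^{5/4}\right)=O\left(\frac M{s^{1/4}}\right).$$
For each link $(h,h')$, add all sound transitions from $\anc hg$ to $\anc{h'}{g'}$ with lags of length at most $16$. These are $O(\sigma^{33})$ transitions per link.

Any path between $s$-hubs with all ranks at most $s^+$ splits into four possibly empty \emph{hops}, each of whose endpoints form a link. If the path has no $S$-hub, one hop suffices by Lemma~\ref{lem:hubs}(\ref{h:block}). Otherwise, split it at its first $S$-hub, at a state of maximum rank, and at its last $S$-hub, and apply Lemma~\ref{lem:hubs}(\ref{h:block}) and~(\ref{h:top}).

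Now let $\pi$ be $s$-light with label $z$. Cut $\pi$ greedily into \emph{windows}, ending a window at the first $s$-hub where it has at least four characters. Such a window has at most $12$ characters. What remains is a final, possibly empty, window with at most three characters. Cut the string $yzx$ into the same number of \emph{chunks}, where each chunk except the last is as long as the label of its window. Every chunk then has between $4$ and $12$ characters.

While $B$ reads a chunk, we perform the four hops of the corresponding window, one per character, and then stay at the same hub. At each time, let $P$ be $y$ followed by the label of the traversed part of $\pi$, and let $P'$ be the string read by $B$. We use the lag $P^{-1}P'$. Both $P$ and $P'$ are prefixes of $yzx$. At the start of a chunk, $|P|-|P'|=|y|\le4$, so their lengths always differ by at most $16$. Each step is therefore a sound transition along a link, and has been added. The first lag is $y^{-1}$ and the last is $x$.
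\end{proof}

\section{Sharing Blocks}\label{sec:sharing}
We now show how to move up one level in the hierarchy. The first half is immediate from Lemma~\ref{lem:light}.

\begin{lemma}\label{lem:trimtopad}
If $\Trim(s)$ holds, we can establish $\Pad(s)$ by adding $O(\sigma^{33}M/s^{1/4})$ transitions.
\end{lemma}
\begin{proof}
Add the transitions of Lemma~\ref{lem:light}. A path as in $\Pad(s)$ alternates between possibly empty $s$-light paths and long $s$-segments, beginning and ending with a light path. Cover the long segments using $\Trim(s)$. This prescribes lags of the form $(y^{-1},x)$ with $x,y\in\Sigma^4$ for each light path, and Lemma~\ref{lem:light} covers it with these lags.
\end{proof}

The second half regains the characters that $\Pad(s)$ spends.

\begin{lemma}\label{lem:padtotrim}
Suppose $\sigma\le s$ and $s^+<M$. If $\Pad(s)$ holds, we can establish $\Trim(s^+)$ by adding $O(\sigma^{27}M/s)$ transitions.
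\end{lemma}
\begin{proof}
Consider an $s$-block $Y$ and $s$-hubs $i$ and $j$ incident to it. Let $L_Y(i,j)$ be the set of labels of paths from $i$ to $j$ that use only transitions of $Y$. Number the $O(s)$ states incident to $Y$ consecutively from $1$. The \emph{shape} of $(Y,i,j)$ is the resulting list of at most $4s$ labeled transitions, together with the numbers of $i$ and $j$. The shape determines $L_Y(i,j)$. Since $\sigma\le s$, there are $2^{O(s\log s)}$ shapes.

\medskip\noindent\textbf{Entry gadgets.}
An \emph{entry} is a tuple $(u,z,Y,i,j,z',h)$ with $(Y,i,j)$ as above and the following properties, where $X$ is the $s^+$-block containing $Y$.
\begin{itemize}
\item $u$ is an $s^+$-hub incident to $X$, and $h$ is either $j$ or an $s^+$-hub incident to $X$.
\item $z\in L(u,i)$ and $z'\in L(j,h)$, and both have length at most nine.
\end{itemize}
There are $O(\sigma^{18}M/s)$ entries. The \emph{class} of an entry consists of $u$, $z$, $z'$, and the shape of $(Y,i,j)$. The class determines the language $\Lambda=z\,L_Y(i,j)\,z'$, and $\Lambda\subseteq L(u,h)$ for every entry in the class.

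For each class that occurs, and all $x,y\in\Sigma^4$ and $\alpha\in\Sigma$, build an $\epsilon$-free automaton for
$$\{w\ne\epsilon\mid xw\alpha y\in\Lambda\}$$
with one accepting state and one start state, where the start state has no incoming transitions. Since $\Lambda$ has an NFA with $O(s)$ states, ordinary removal of $\epsilon$-transitions gives such a \emph{gadget} with $O(\sigma s^2)$ transitions. Identify its start state with $\anc ux$. For each entry in the class, add a transition labeled $\alpha$ from its accepting state to $\anc h{y^{-1}}$.

A path through the gadget from $\anc ux$ to $\anc h{y^{-1}}$ has a label $w\alpha$ with $xw\alpha y\in\Lambda\subseteq L(u,h)$, so it is sound. There are $O(\sigma^{27}M/s)$ transitions leaving gadgets. The number of transitions inside gadgets is at most
$$O(M/s^+)\cdot2^{O(s\log s)}\cdot O(\sigma^{27})\cdot O(\sigma s^2)=O(M/s),$$
because $s^+=2^{s^{5/4}}$ and $\sigma\le s$.

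\medskip\noindent\textbf{Exit gadgets.}
These are symmetric. An \emph{exit} is a tuple $(Y,i,j,z',v)$, where $v$ is an $s^+$-hub incident to $X$ and $z'\in L(j,v)$ has length at most nine. Its class consists of $v$, $z'$, and the shape. For each class and all $x$, $y$, and $\alpha$, we build a gadget for $\{w\ne\epsilon\mid x\alpha wy\in L_Y(i,j)z'\}$ whose accepting state has no outgoing transitions, and identify that state with $\anc v{y^{-1}}$. For each exit in the class, we add a transition labeled $\alpha$ from $\anc ix$ to the start state. Soundness and size follow as before.

\medskip\noindent\textbf{Covering a segment.}
Let $\pi$ be a long $s^+$-segment from $u$ to $v$. It lies in one $s^+$-block. Write it as a concatenation $\pi_1\cdots\pi_k$ of $s$-segments. Let $a$ be minimal such that the \emph{head} $\pi_1\cdots\pi_a$ has at least ten characters, and let $b$ be maximal such that the \emph{tail} $\pi_b\cdots\pi_k$ has at least ten characters. Let $\pi_a$ lead from $i$ to $j$ in the $s$-block $Y$, and let $z$ be the label of $\pi_1\cdots\pi_{a-1}$. Then $|z|\le9$.

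If $b\le a$, the label $z'$ of $\pi_{a+1}\cdots\pi_k$ also has length at most nine. Thus, $(u,z,Y,i,j,z',v)$ is an entry whose language contains the label of $\pi$. This label has the form $xw\alpha y$ with $x,y\in\Sigma^4$ and $w\ne\epsilon$, so an entry gadget covers $\pi$ with lags $(x,y^{-1})$.

If $a<b$, the same argument with the entry $(u,z,Y,i,j,\epsilon,j)$ covers the head with lags $(x,y_1^{-1})$, where $x$ and $y_1$ are its first and last four characters. Likewise, an exit gadget covers the tail with lags $(x_1,y^{-1})$. The path between the head and the tail consists of inner states of $\pi$, which have rank at most $s^+$. By $\Pad(s)$, it is covered with lags $(y_1^{-1},x_1)$. Together, the three paths cover $\pi$ with lags $(x,y^{-1})$.
\end{proof}

\section{Constructing the Automaton}\label{sec:bottom}
It remains to start the induction. Fix a real number $f\ge2$ and an integer $t\ge1$. Let $J$ be the smallest integer with $f^J\ge\sigma^{132}$, and set
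$$s_0=f^J,\qquad K=s_0^2,\qquad G=2^tK.$$
Define
$$
\gamma=\begin{cases}
J^2f^2+Jt&\text{if }G\ge M,\\
J^2f^2+Jt+J\sigma/t&\text{otherwise.}
\end{cases}
$$
We will construct an automaton with $O(\gamma M)$ transitions. If $M\le s_0$, the bound $O(M\log^2M)=O(MJ^2\log^2f)$ of~\cite{HSW} already suffices, so assume $s_0<M$. In this section, we write $q$ for the anchor $\anc q\epsilon$.

\subsection{Jumps}
Consider two consecutive characters on a path in $A$, read at positions $p$ and $p'$. The \emph{jump} between them is the $\epsilon$-path from $\phi_p$ to $\theta_{p'}$, including both ends. Its \emph{peak} is the first state of maximum rank on it.

For a position $p$, define the sets
\begin{align*}
\Few(p)&=\bigcup_{0\le j<2J}\{\text{$f^j$-hubs incident to the $f^j$-block of $p$}\},\\
\Many(p)&=\bigcup_{0\le j<2J}\{\text{$f^j$-hubs incident to the $f^{j+1}$-block of $p$}\}.
\end{align*}
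Then $\Few(p)\subseteq\Many(p)$. By Lemma~\ref{lem:hubs}(\ref{h:incident}), $|\Few(p)|=O(J)$ and $|\Many(p)|=O(Jf)$.

\begin{lemma}\label{lem:jump}
A jump from $p$ to $p'$ with no $K$-hub contains a state in $\Few(p)\cap\Many(p')$ and a state in $\Many(p)\cap\Few(p')$.
\end{lemma}
\begin{proof}
Let $j$ be maximal such that the jump contains an $f^j$-hub. Every state is a $1$-hub and $K=f^{2J}$, so $0\le j<2J$. By Lemma~\ref{lem:hubs}(\ref{h:block}), $p$ and $p'$ lie in the same $f^{j+1}$-block, and the first $f^j$-hub on the jump is incident to the $f^j$-block of $p$. This hub lies in $\Few(p)\cap\Many(p')$. Symmetrically, the last $f^j$-hub lies in $\Many(p)\cap\Few(p')$.
\end{proof}

\subsection{The Bottom Level}
\begin{lemma}\label{lem:base}
We can establish $\Pad(s_0)$ with $O(\gamma M)$ transitions.
\end{lemma}
\begin{proof}
We add the transitions of Lemma~\ref{lem:light} for $s=s_0$. There are $O(M)$ of them, since $s_0^{1/4}\ge\sigma^{33}$. We then add four more families.

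\medskip\noindent\textbf{Inner transitions.}
For each position $p$, add all sound transitions labeled $\lab(p)$ between two states of $\Many(p)$. These are $O(J^2f^2)$ per position.

\medskip\noindent\textbf{Near transitions.}
For each position $p$, add all sound transitions labeled $\lab(p)$, in either direction, between a state of $\Few(p)$ and a state of rank at most $G$ whose home contains $p$. These are $O(J\log G)=O(Jt+J^2\log f)$ per position.

\medskip\noindent\textbf{Far transitions.}
Partition $\Sigma$ into $\lceil\sigma/t\rceil$ \emph{groups} of at most $t$ characters. For each $G$-hub $h$ and each subset $T$ of a group, create a state $[h,T]$. Add the following transitions.
\begin{enumerate}[(a)]
\item For each state $d$ of rank at most $s_0^+$ that dominates $h$ and has $\epsilon\in L(d,h)$, and each $\alpha\in T$, add $d\to[h,T]$ with label $\alpha$.
\item For each position $p$ whose $G$-block is incident to $h$, each $c\in\Few(p)$, and each group $\Gamma$, add $[h,T]\to c$ with label $\lab(p)$, where
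$$T=\{\alpha\in\Gamma\mid\alpha\,\lab(p)\in L(h,c)\}.$$
\end{enumerate}
Every path $d\to[h,T]\to c$ has its label in $L(d,c)$ and is thus sound. The number of transitions in (a) is $O((M/G)\cdot s_0^{5/4}\cdot\sigma2^t\cdot\sigma)=O(M)$, and (b) adds $O(J\lceil\sigma/t\rceil)$ per position. If $G\ge M$, there are no $G$-hubs and we add nothing.

We also add the mirror image of this family, using new states $[T,h]$. It has transitions $c\to[T,h]$ labeled $\lab(p)$, where $T=\{\alpha\in\Gamma\mid\lab(p)\,\alpha\in L(c,h)\}$, and transitions $[T,h]\to d$ labeled $\alpha\in T$, where $\epsilon\in L(h,d)$.

\medskip\noindent\textbf{Short paths.}
Consider each ordered pair $d,d'$ of $K$-hubs of rank at most $s_0^+$ such that one dominates the other. For each $w\in L(d,d')$ with $1\le|w|\le4$, add a path labeled $w$ from $d$ to $d'$ with new inner states. These paths are sound and use $O((M/K)\cdot s_0^{5/4}\cdot\sigma^4)=O(M)$ transitions.

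\medskip\noindent\textbf{Correctness.}
The total number of transitions is $O(\gamma M)$. Let $\pi$ be a path as in $\Pad(s_0)$, and let $x,y\in\Sigma^4$. If $\pi$ is $s_0$-light, Lemma~\ref{lem:light} applies. Otherwise, write $\pi=\lambda\pi'\lambda'$, where $\pi'$ extends from the start of the first long $s_0$-segment to the end of the last. Lemma~\ref{lem:light} covers $\lambda$ with lags $(y^{-1},\epsilon)$ and $\lambda'$ with lags $(\epsilon,x)$. It remains to cover $\pi'$ with empty lags.

Cut $\pi'$ at the peak of every jump that contains a $K$-hub, and call the pieces \emph{runs}. We cover each run with empty lags. Let a run lead from $d$ to $d'$ and read its characters at positions $p_1,\ldots,p_\ell$, where $\ell\ge1$. The jumps between these positions contain no $K$-hub, so the positions lie in one $K$-block. No cut falls between two characters of the same $s_0$-segment. Hence, the first and last runs have $\ell\ge10$.

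Suppose $\ell\le4$. Then $d$ and $d'$ are peaks and $K$-hubs. By Lemma~\ref{lem:hubs}(\ref{h:top}), their homes contain $p_1$ and $p_\ell$, respectively, and therefore both contain the $K$-block of the run. Thus, one dominates the other, and a short path covers the run.

Suppose $\ell\ge5$. Use Lemma~\ref{lem:jump} to choose a state $c_i$ on the jump from $p_i$ to $p_{i+1}$, with
$$c_i\in\Few(p_i)\cap\Many(p_{i+1})\ \text{ for }i\le2,\qquad
c_i\in\Many(p_i)\cap\Few(p_{i+1})\ \text{ for }i\ge3.$$
Inner transitions cover the part between $c_{i-1}$ and $c_i$ for each $1<i<\ell$. We claim that the part from $d$ to $c_2$ is covered. There are three cases.
\begin{enumerate}
\item If this is the first run, then $d$ is an $s_0$-hub incident to the $s_0$-block of $p_1$. So $d\in\Few(p_1)$, and $d\to c_1$ is an inner transition.
\item If $d$ is a peak of rank at most $G$, its home contains $p_1$, and $d\to c_1$ is a near transition.
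\item If $d$ is a peak of rank greater than $G$, let $h$ be the last $G$-hub on its jump. Then $d$ dominates $h$ and $\epsilon\in L(d,h)$. By Lemma~\ref{lem:hubs}(\ref{h:block}), $h$ is incident to the $G$-block of $p_2$. Moreover, $c_2\in\Few(p_2)$ and $\lab(p_1)\lab(p_2)\in L(h,c_2)$. Hence, two far transitions lead from $d$ to $c_2$ with this label.
\end{enumerate}
Since $\ell-2\ge3$, we have $c_{\ell-2}\in\Few(p_{\ell-1})$ and $c_{\ell-1}\in\Few(p_\ell)$. The symmetric argument covers the part from $c_{\ell-2}$ to $d'$.
\end{proof}

\subsection{Combining the Levels}
Let $s_{i+1}=s_i^+$, and let $k$ satisfy $s_k<M\le s_{k+1}$. We establish $\Pad(s_0)$ by Lemma~\ref{lem:base}. For $i=0,\ldots,k-1$, we then apply Lemma~\ref{lem:padtotrim} to get $\Trim(s_{i+1})$ and Lemma~\ref{lem:trimtopad} to get $\Pad(s_{i+1})$. Since $s_{i+1}\ge2s_i$ and $s_0\ge\sigma^{132}$, the total number of transitions is
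$$O(\gamma M)+O\left(\sum_{i\ge0}\frac{\sigma^{33}M}{s_i^{1/4}}\right)=O(\gamma M).$$

The states $\theta$ and $\phi$ have rank $M$, so $\Pad(s_k)$ applies to every path from $\theta$ to $\phi$. Fix any $x\in\Sigma^4$. If $w\in L(R)$, then $B$ has a path labeled $xwx$ from $\anc\theta{x^{-1}}$ to $\anc\phi x$. Conversely, if such a path exists, soundness gives $wx=zx$ for some $z\in L(R)$, and thus $w\in L(R)$.

Let the start states be the states reached from $\anc\theta{x^{-1}}$ by reading $x$. Let the accepting states be those from which reading $x$ can lead to $\anc\phi x$. The resulting $\epsilon$-free NFA accepts exactly $L(R)$. To obtain a single start state, add a state with copies of all transitions leaving the start states, and make it accepting if $\epsilon\in L(R)$. This at most doubles the size.

For Theorem~\ref{thm:main}, choose $f=2\sigma^{1/4}$ and $t=\lceil\sqrt\sigma\rceil$. Then $J=O(1)$ and $\gamma=O(\sqrt\sigma)$. For Theorem~\ref{thm:upperlarge}, choose $f=2\log^{\delta/2}m$ and $t=\lceil\log M\rceil$. Then $G\ge M$, $J=O(1+\log\sigma/\log\log m)$, and $Jf^2=O(\log m)$. Hence, $\gamma=O(J\log m)$. This proves both theorems.

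Finally, the construction takes polynomial time. We enumerate polynomially many candidates in each family, using $2^t<M$ whenever there are far transitions. Apart from the gadgets, which are built by ordinary removal of $\epsilon$-transitions, each candidate only requires testing strings of constant length for membership in sets $L(q,q')$.

\section{Lower Bounds}\label{sec:lower}
We now prove Theorem~\ref{thm:lower}. Throughout, we assume that every state of an automaton lies on a path from a start state to an accepting state. A state \emph{accepts} $w$ if a path labeled $w$ leads from it to an accepting state.

\subsection{Chains}
The first lemma lets us scale up a hard expression.

\begin{lemma}\label{lem:copies}
Let $C$ be an expression with $m_0$ positions over at most $\sigma-1$ characters, and suppose every $\epsilon$-free NFA for $C$ has at least $e$ transitions. Then $\size(m,\sigma)\ge\lfloor m/(m_0+1)\rfloor\cdot e$.
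\end{lemma}
\begin{proof}
Let $\#$ be a new character and $\rho=\lfloor m/(m_0+1)\rfloor$. Consider an $\epsilon$-free NFA for the concatenation of $\rho$ copies of $C\#$. Every accepted string has exactly $\rho$ occurrences of $\#$. Hence, all paths from start states to a given state contain the same number of them. For $0\le i<\rho$, consider the subautomaton induced by the states where this number is $i$. Let its start states be the targets of $\#$-transitions (the original start states if $i=0$), and let its accepting states be the sources of $\#$-transitions. These $\rho$ subautomata are disjoint, and each accepts $L(C)$.
\end{proof}

Both hard expressions have the following form. Let $N=2^t$, and let $F_1,\ldots,F_N$ be expressions over an alphabet $\cA$ with $\epsilon\in L(F_j)$. Let $F'_j$ be the reversal of $F_j$, written over a disjoint copy of $\cA$. Let $w_1,\ldots,w_N$ be distinct \emph{tags} of equal length over the further characters $0$, $1$, and $\$$. The \emph{chain} is
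$$C=(F_1w_1F_1'\mid\epsilon)\,(F_2w_2F_2'\mid\epsilon)\cdots(F_Nw_NF_N'\mid\epsilon).$$
Fix an $\epsilon$-free NFA $\cN$ for $C$. Call $j$ \emph{left-thin} if, for some $u\in L(F_j)$, at most $t/5$ states accept $uw_j$. Call $j$ \emph{right-thin} if, for some $v\in L(F_j')$, at most $t/5$ states are reached from the start states by reading $w_jv$.

\begin{lemma}\label{lem:thin}
If $t\ge2$, fewer than $N/2$ indices are both left-thin and right-thin.
\end{lemma}
\begin{proof}
We use Hansel's argument~\cite{Hansel}. For each such index $j$, fix witnesses $u_j$ and $v_j$. Let $P_j$ be the set of states reached by $w_jv_j$, and let $Q_j$ be the set of states accepting $u_jw_j$. Then $P_i\cap Q_j\ne\emptyset$ iff $w_iv_iu_jw_j\in L(C)$, which holds iff $i<j$. Color each state red or blue, independently and uniformly. The event that $P_j$ is red and $Q_j$ is blue has probability at least $2^{-2t/5}$, and these events are disjoint. So there are at most $2^{2t/5}<N/2$ such indices.
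\end{proof}

In each construction below, we show that a small automaton has at least $3N/4$ left-thin indices. Neither argument uses the order of the indices in the chain. Applying it to the reversal of $\cN$ therefore gives at least $3N/4$ right-thin indices, which contradicts Lemma~\ref{lem:thin}.

\subsection{Small Alphabets}
\begin{lemma}\label{lem:lowersmall}
Let $t\ge6$, $k=t^2$, $|\cA|\ge2k$, and $r=\lceil2\log|\cA|/\log(|\cA|/k)\rceil$. There is a chain with $N(2k+t)$ positions over $2|\cA|+2$ characters for which every $\epsilon$-free NFA has more than $Nkt/(80r)$ transitions.
\end{lemma}
\begin{proof}
Choose $k$-element sets $A_1,\ldots,A_N\subseteq\cA$ independently and uniformly. With $\lambda=\log(|\cA|/k)\ge1$, the probability that some $r$ of them have $3t$ common characters is at most
$$N^r|\cA|^{3t}2^{-3tr\lambda}\le2^{tr\lambda+\frac32tr\lambda-3tr\lambda}<1.$$
Fix sets for which this does not happen. Let $F_j$ be the star of the union of the characters in $A_j$, and let the tags be the binary strings of length $t$. Suppose $\cN$ has at most $Nkt/(80r)$ transitions.

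For a state $q$, let $I(q)$ be the set of indices $j$ such that $q$ accepts $uw_j$ for some $u\in\cA^*$. Let $Z(q)=\bigcap_{j\in I(q)}A_j$. In a string of $L(C)$, a sequence of characters from $\cA$ that immediately precedes the tag $w_j$ lies in $A_j^*$. Consequently:
\begin{equation}\label{eq:memory}
\text{if a path with label in $\cA^*$ ends in $q$, then all its characters belong to $Z(q)$.}
\end{equation}
Call $q$ \emph{wide} if $|I(q)|\ge r$ and \emph{narrow} otherwise. A wide state has $|Z(q)|<3t$.

Let $E_j$ be the set of transitions with a label in $\cA$ whose target $q$ is narrow and has $j\in I(q)$. A transition belongs to fewer than $r$ of these sets. Hence, $|E_j|\le kt/20$ for at least $3N/4$ indices. We show that each such $j$ is left-thin.

Choose $u=\alpha_1\cdots\alpha_n$ uniformly from $A_j^n$, for a large $n$. The expected number of transitions in $E_j$ labeled $\alpha_1$ is at most $t/20$. Thus, this number exceeds $t/5$ with probability at most $1/4$.

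Call $u$ \emph{late} if some path labeled $uw_j$ that ends in an accepting state is in a wide state after its first character. Let $q_0,\ldots,q_n$ be the first states on such a path. All of them have $j\in I(q_i)$. Put $\eta=3t/k=3/t\le1/2$. One possibility is that $q_n$ is wide. By \eqref{eq:memory}, the probability that this occurs for some path is at most $\eta^n$ times the number of states. Otherwise, there is an $i\ge1$ such that $q_i$ is wide and $q_{i+1}$ is narrow. Then the transition $q_i\to q_{i+1}$ belongs to $E_j$, its label is $\alpha_{i+1}$, and $\alpha_1,\ldots,\alpha_i\in Z(q_i)$. By a union bound over the transition and $i$, this has probability at most
$$|E_j|\cdot\frac1k\cdot\sum_{i\ge1}\eta^i\le\frac t{20}\cdot\frac6t=\frac3{10}.$$

For large $n$, there is therefore a string $u$ that is not late and whose first character labels at most $t/5$ transitions of $E_j$. Every state accepting $uw_j$ is the source of one of these transitions. Hence, $j$ is left-thin, and we obtain the contradiction with Lemma~\ref{lem:thin}.
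\end{proof}

\subsection{Large Alphabets}
With more characters, we can force the automaton to pay $\Omega(t)$ per position at each of many scales.

\begin{lemma}\label{lem:lowerlarge}
Let $t\ge8$ and $1\le\ell\le t$ be integers, and let $k\ge2t^{5\ell}$ be a power of two. There is a chain with $N(2k+2t+1)$ positions over $2k^2+3$ characters for which every $\epsilon$-free NFA has more than $Nkt\ell/80$ transitions.
\end{lemma}
\begin{proof}
Identify the field with $k$ elements with $\{1,\ldots,k\}$, and let $\cA$ be the set of pairs of field elements. Let $A_1,\ldots,A_N$ be the graphs of distinct polynomials of degree less than $t$. Any two of them share fewer than $t$ characters. Let $\alpha_{j,x}$ be the character of $A_j$ with first coordinate $x$, and let $b_1,\ldots,b_N$ be the binary strings of length $t$. Set
$$F_j=(\alpha_{j,1}\mid\epsilon)\cdots(\alpha_{j,k}\mid\epsilon)\qquad\text{and}\qquad w_j=b_j\,\$\,b_j.$$
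Suppose $\cN$ has at most $Nkt\ell/80$ transitions.

Let $\cA_0=\cA\cup\{0,1\}$, and let $I(q)$ be the set of indices $j$ such that $q$ accepts $u\,\$\,b_j$ for some $u\in\cA_0^*$. Along a transition labeled from $\cA_0$, this set can only shrink. Call $q$ \emph{wide} if $|I(q)|\ge2$. For a wide state, $Z(q)=\bigcap_{j\in I(q)}A_j$ has fewer than $t$ characters. In a string of $L(C)$, a character from $\cA$ belongs to $A_j$ if the next $\$$ is followed by $b_j$. So if a path with label in $\cA_0^*$ ends in a wide state $q$, its characters from $\cA$ belong to $Z(q)$.

Let $E_j$ be the set of transitions with a label in $\cA_0$ whose target $q$ has $I(q)=\{j\}$. These sets are disjoint, so $|E_j|\le kt\ell/20\le kt^2$ for at least $3N/4$ indices. Fix such a $j$, write $\alpha_x=\alpha_{j,x}$, and suppose $j$ is not left-thin. For $x<y$, an \emph{$(x,y)$-path} is a path labeled $\alpha_x\alpha_yw_j$ that ends in an accepting state. For every pair $x<y$, these paths start in more than $t/5$ distinct states.

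\medskip\noindent\textbf{Late pairs.}
Call $(x,y)$ \emph{late} if some $(x,y)$-path is in a wide state after its first character. In a string of $L(C)$, a bit that follows a character from $\cA$ begins a tag. Thus, the state $q$ reached after $\alpha_x\alpha_yb_j$ has $I(q)=\{j\}$. A path witnessing a late pair therefore uses, after its first transition, a transition of $E_j$ with a wide source $q'$. We have $\alpha_x\in Z(q')$, and $\alpha_y$ is in $Z(q')$ or is the label of that transition. Each transition accounts for at most $t^2$ pairs, so at most $kt^4$ pairs are late. If $(x,y)$ is not late, the first two transitions of every $(x,y)$-path belong to $E_j$.

\medskip\noindent\textbf{Offsets.}
Consider a transition of $E_j$ with label $\alpha_x$ and target $q$. Let $\mu(q)$ be the largest $x'$ such that a transition labeled $\alpha_{x'}$ enters $q$. The \emph{offset} of the transition is $\mu(q)-x\ge0$. Consecutive characters from $\cA$ in a string of $L(C)$ have increasing first coordinates. Hence, the first transition of an $(x,y)$-path, for a pair that is not late, has offset less than $y-x$.

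Put $D_i=t^{5i}$ and fix $1\le i\le\ell$. Consider the $kD_i/2$ pairs with $x\le k/2$ and $1\le y-x\le D_i$. Call such a pair \emph{close} if it is not late and some $(x,y)$-path begins with a transition of offset less than $D_{i-1}$. The second transition of that path determines $y$ and leaves at most $D_{i-1}$ choices for $x$. So the number of late or close pairs is at most
$$kt^4+kt^2D_{i-1}\le2kt^4D_{i-1}\le kD_i/4.$$
At least $kD_i/4$ pairs remain, and they involve at least $k/4$ values of $x$. For each of these values, more than $t/5$ transitions of $E_j$ have label $\alpha_x$ and offset in $[D_{i-1},D_i)$.

These intervals are disjoint for $i=1,\ldots,\ell$. Summing gives $|E_j|>kt\ell/20$, a contradiction. Hence, at least $3N/4$ indices are left-thin, and we obtain the contradiction with Lemma~\ref{lem:thin}.
\end{proof}

\subsection{Choosing the Parameters}
A single string of length $m$ shows that $\size(m,\sigma)\ge m$. We may therefore assume that $m$ and $\sigma$ exceed any fixed constant.

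For the first bound of Theorem~\ref{thm:lower}, apply Lemma~\ref{lem:lowersmall} with
$$|\cA|=\lfloor(\sigma-3)/2\rfloor\qquad\text{and}\qquad t=\left\lfloor\min\left\{\sqrt{|\cA|/2},\ \tfrac12\log m\right\}\right\rfloor.$$
The chain has $O(Nk)$ positions, and fewer than $2^{2t}\le m$. Lemma~\ref{lem:copies} gives $\size(m,\sigma)=\Omega(mt/r)$. Since $r=O(\log\sigma)$, the first bound follows.

If $\sigma\ge\log^3m$, the same choice has $t=\Theta(\log m)$ and $k\le\sigma^{2/3}$, so $r=O(1)$. This gives $\Omega(m\log m)$, which is the second bound when $\sigma\le\log^{16}m$.

For $\log^{16}m<\sigma\le m$, apply Lemma~\ref{lem:lowerlarge} with $t=\lfloor\frac12\log m\rfloor$, with $k$ the largest power of two not exceeding $\sigma^{1/3}$, and with $\ell=\lfloor\log(k/2)/(5\log t)\rfloor$. Then $1\le\ell\le t$ and $\ell=\Omega(\log\sigma/\log\log m)$. The chain uses fewer than $\sigma$ characters and has at most $5Nk\le5m^{5/6}<m$ positions. Lemma~\ref{lem:copies} gives $\size(m,\sigma)=\Omega(mt\ell)$, and Theorem~\ref{thm:lower} follows.

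\end{document}
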